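\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Trace class criteria on tube domains]{Trace class criteria for Toeplitz and composition operators on tube domains with arbitrary weights}
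\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that Luecking's description of the positive Toeplitz operators in the Schatten class $\SSS_p$ holds on every weighted Bergman space of a convex tube domain in $\C^n$ whose weight depends only on the real part. The range is $0<p<\infty$ if $n\le2$, and $0<p<2(n-1)/(n-2)$ if $n\ge3$. No smoothness, doubling or homogeneity is assumed, and the constants do not depend on the domain or the weight. The theorem also covers Hardy spaces over arbitrary convex cones and Paley--Wiener spaces of arbitrary convex bodies. The light cone shows that the range is sharp. A description of Schatten class composition operators follows.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a convex domain, and let $T_\Omega=\{z=x+iy:x\in\Omega,\ y\in\R^n\}$ be the tube over it. By a weight on $\Omega$ we mean a measurable function $\om>0$ that is locally bounded away from zero. The Bergman space $A^2_\om$ is formed by the holomorphic functions on $T_\Omega$ with
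$$
\int_{T_\Omega}|f(x+iy)|^2\om(x)\,dx\,dy<\infty .
$$
A radial weight on the disc, or a polyradial weight on a Reinhardt domain, depends only on $x$ when it is written in logarithmic coordinates.

We will work with a larger class of spaces. Given a non-zero positive Borel measure $\nu$ on $\R^n$ and a closed convex set $\Sigma\subset\R^n$, put
$$
\psi(t)=\log\int_{\R^n}e^{\ip t\xi}\,d\nu(\xi),\quad t\in\Sigma,\qquad
\Phi(x)=\log\int_{\R^n}e^{\ip tx-\psi(t)}\,dt,\quad x\in\R^n,
$$
where $\psi=\infty$ outside $\Sigma$. Let $U$ be the interior of $\{\psi<\infty\}$ and let $\Omega=\{\Phi<\infty\}$. Our only standing hypothesis is that $U$ and $\Omega$ are non-empty. The Hilbert space $A^2_\nu(\Sigma)$ consists of the functions
\begin{equation}\label{eq:space}
f(z)=\int_Ue^{\ip tz/2}g(t)\,dt,\quad z\in T_\Omega,\qquad \|f\|^2=\int_U|g(t)|^2e^{\psi(t)}\,dt<\infty,
\end{equation}
where $\ip tz=\sum t_jz_j$. If $d\nu=\om\,dx$ and $\Sigma=\R^n$, this is $A^2_\om$, up to a constant factor in the norm, by the theorems of Paley--Wiener and Plancherel~\cite[Chapter~III]{SW}. If $\nu=\delta_0$, we obtain the Hardy space of the tube over a proper convex cone by taking $-\Sigma$ to be the dual cone, and a Paley--Wiener space by taking $\Sigma$ to be a convex body.

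The reproducing kernel of $A^2_\nu(\Sigma)$ is $K(z,w)=\int e^{\ip t{z+\overline w}/2-\psi(t)}\,dt$, so that $K(z,z)=e^{\Phi(x)}$. A positive Borel measure $\mu$ on $T_\Omega$ induces the Toeplitz operator
$$
\TT_\mu(f)(z)=\int_{T_\Omega}K(z,w)f(w)\,d\mu(w).
$$
More precisely, $\TT_\mu=J_\mu^*J_\mu$ whenever the embedding $J_\mu:A^2_\nu(\Sigma)\to L^2(\mu)$ is bounded.

Luecking~\cite{Lu} found that, on the Hardy space and the standard Bergman spaces of the disc, $\TT_\mu\in\SSS_p$ exactly when the normalized masses of hyperbolic boxes form an $\ell^p$-sequence. Pel\'aez and R\"atty\"a~\cite{PR} proved the same for the class $\DD$ of radial doubling weights, which induce spaces lying between these two. Rapidly decreasing weights were treated in \cite{LR,APP}. In several variables there are criteria of this type for standard weights on bounded symmetric domains~\cite{Zhu88}, tubes over symmetric cones~\cite{Se} and homogeneous Siegel domains~\cite{CP}, and more recently for convex domains of finite type~\cite{LLW}. Hankel operators on Paley--Wiener spaces of convex sets are studied in~\cite{BP}. Each of these results on Toeplitz operators relies on some regularity or symmetry of the weight or the domain. This leaves open whether such hypotheses are needed at all.

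We answer this question for tube domains. The usual tools are not available, since there is no formula for $K$, no pointwise decay estimate away from the diagonal, and in general no transitive group of automorphisms. We will replace them by two estimates on the Fourier side which hold uniformly in $\nu$ and $\Sigma$.

To state the result, let $H_x$ be the Hessian of $\Phi$ at $x$, and write $|u|_x=|H_x^{1/2}u|$ for $u\in\C^n$. Up to a constant factor, this is the Bergman metric of the space. Set
$$
\Delta(z,r)=\{w\in\C^n:|w-z|_x<r\},\qquad dV(z)=\det H_x\,dx\,dy,
$$
and define the local masses and the Berezin transform of $\mu$ by
$$
\widehat\mu_r(z)=\int_{\Delta(z,r)}K(w,w)\,d\mu(w),\qquad
\widetilde\mu(z)=\int_{T_\Omega}\frac{|K(w,z)|^2}{K(z,z)}\,d\mu(w).
$$
The critical exponent and its conjugate are
$$
p_n=\frac{2(n-1)}{n-2},\qquad q_n=\frac{2(n-1)}{n},\qquad n\ge3,
$$
while $p_n=\infty$ and $q_n=1$ for $n=1,2$.

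\begin{theorem}\label{th:main}
There exists $r_n>0$, depending only on $n$, with the following property. Let $0<p<p_n$ and $0<r\le r_n$, and let $\mu$ be a positive Borel measure on $T_\Omega$. Then the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\TT_\mu\in\SSS_p(A^2_\nu(\Sigma))$;
\item[\rm(b)] $\widehat\mu_r\in L^p(V)$.
\end{enumerate}
If $q_n<p<p_n$, they are also equivalent to
\begin{enumerate}
\item[\rm(c)] $\widetilde\mu\in L^p(V)$.
\end{enumerate}
The corresponding norms are comparable, with constants depending only on $n$, $p$ and $r$. Moreover, {\rm(a)} implies {\rm(b)} for every $0<p<\infty$.
\end{theorem}

Thus in $\C^2$ Luecking's criterion holds for all weights and all exponents, and for $p\le2$ it holds for all weights in all dimensions. The restriction on $p$ cannot be relaxed. Let $\Gamma=\{x\in\R^n:x_1>(x_2^2+\dots+x_n^2)^{1/2}\}$ be the light cone.

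\begin{theorem}\label{th:sharp}
Let $n\ge3$. On the Hardy space of $T_\Gamma$, condition {\rm(b)} does not imply that $\TT_\mu$ is bounded if $p_n\le p<\infty$, and {\rm(a)} does not imply {\rm(c)} if $p\le q_n$. The same holds for $p>p_n$ and $p<q_n$, respectively, on the Bergman space of $T_\Gamma$ induced by $\om(x)=|x|^{-n}(1+\log^2|x|)^{-1}$.
\end{theorem}

The obstruction here is the familiar integrability threshold for powers of the Lorentz form, which also limits the $L^p$-boundedness of the Bergman projection~\cite{BB}. The point of Theorem~\ref{th:main} is that no convex domain and no weight behaves worse than the light cone.

The hard part of Theorem~\ref{th:main} is the sufficiency of (b) for $p>1$. We split the Fourier transform of the normalized kernel according to a parameter $\la\ge1$, which measures the asymmetry of a certain convex body. An induction on the dimension, based on the partial Legendre transform, gains almost $\la^{-1/2}$ in the Hilbert--Schmidt norm. A counting argument shows that the loss in the operator norm is essentially at most $\la^{(n-2)/2}$ for $n\ge2$. These powers balance exactly at $p_n$. The counting is related to the cap covering estimates of convex geometry~\cite{BL,AFM}, where the natural bound is $\la^{(n-1)/2}$. We save one dimension by using that $e^\psi$ is the Laplace transform of a positive measure. The necessity of (b) comes from a lower bound for the eigenvalue counting function, which treats all $p$ at once.

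As in the disc~\cite{LZ,PR}, the theorem applies to composition operators.

\begin{corollary}\label{co:comp}
Let $0<p<2p_n$ and $0<r\le r_n$. Let $\om$ be a weight on a convex domain $\Omega$ with $A^2_\om\ne\{0\}$, and let $\vp$ be a holomorphic self-map of $T_\Omega$. Then $C_\vp(f)=f\circ\vp$ belongs to $\SSS_p(A^2_\om)$ if and only if
$$
\int_{T_\Omega}\left(\int_{\vp^{-1}(\Delta(w,r))}K(\vp(z),\vp(z))\,\om(x)\,dx\,dy\right)^{p/2}dV(w)<\infty .
$$
\end{corollary}

In Section~\ref{sec:reinhardt} we also transfer Theorem~\ref{th:main} to radial weights on the disc, where it contains \cite[Theorem~1]{PR}, and to bounded pseudoconvex Reinhardt domains whose closure avoids the coordinate hyperplanes. Reinhardt domains in $\C^n$, $n\ge2$, that meet these hyperplanes are not covered in general, and we do not characterize boundedness.

\section{Integrability of reproducing kernels on the Fourier side}\label{sec:kernels}

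The function $\psi$ is convex and lower semicontinuous. Let $\psi^*(x)=\sup_t(\ip tx-\psi(t))$ be its Legendre transform, and put
$$
D(t,x)=\psi(t)+\psi^*(x)-\ip tx\ge0 .
$$
We will use two standard facts~\cite{Ro}: $\Omega$ is the interior of $\{\psi^*<\infty\}$, and $D(t,\cdot)$ has compact sublevel sets for $t\in U$. Since $D\ge0$, expanding the definitions gives
\begin{equation}\label{eq:four}
\ip{t-s}{\xi-x}\le D(t,x)+D(s,\xi).
\end{equation}
For $x\in\Omega$ define
$$
v(x)=\int_Ue^{-D(t,x)}\,dt,\qquad \rho_x(t)=\frac{e^{-D(t,x)}}{v(x)} .
$$
Then $\Phi=\psi^*+\log v$, and $\rho_x$ is a log-concave probability density with barycenter $b_x=\nabla\Phi(x)$ and covariance matrix $H_x$. On the Fourier side, it is the squared modulus of the normalized reproducing kernel at $x+iy$; see \eqref{eq:fourier}.

Let $F$ be a lower semicontinuous convex function that has compact sublevel sets and is finite near $x$. Then $I_F(x)=\{F\le F(x)+1\}$ is a convex body with $x$ in its interior. We measure its asymmetry about $x$ by
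$$
\Lambda_F(x)=\min\{\Lambda\ge1:\ x-\Lambda^{-1}(I_F(x)-x)\subset I_F(x)\}.
$$
For $F=D(t,\cdot)$ we write $I(t,x)$ and $\Lambda(t,x)$. Given $M\in\{1,2,3,\dots\}$ and $\la\in\{1,2,4,\dots\}$, define on $U\times\Omega$
$$
\kappa_{M,\la}=e^{-D}\,\chi_{\{M-1\le D<M,\ \la\le\Lambda<2\la\}} .
$$
For a kernel $\kappa\ge0$ on $U\times\Omega$, let $\|\kappa\|$ be the norm of the associated integral operator between the Lebesgue spaces $L^2(\Omega)$ and $L^2(U)$. The main result of this section reads as follows.

\begin{theorem}\label{th:key}
Let $0\le\alpha<\frac12$ and $\gamma>\max\{0,\frac{n-2}2\}$. There exists $C=C(n,\alpha,\gamma)$ such that
\begin{enumerate}
\item[\rm(i)] $\|\kappa_{M,\la}\|\le Ce^{-M/2}\la^{-\alpha}$;
\item[\rm(ii)] $\displaystyle\int_\Omega\kappa_{M,\la}(t,x)\,v(x)\,dx\le CM^C\la^\gamma$ for all $t\in U$.
\end{enumerate}
\end{theorem}

In this section and the next one, constants never depend on $\nu$ or $\Sigma$. We need several lemmas. The first one is well known; see \cite[Section~5]{LV}.

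\begin{letterlemma}\label{le:logconcave}
There exist $c_0,C>0$, depending only on $n$, such that every log-concave probability density $\rho$ on $\R^n$ with barycenter $0$ and identity covariance satisfies $\rho(t)\le Ce^{-c_0|t|}$ for all $t$, and $\rho(t)\ge1/C$ for $|t|\le c_0$.
\end{letterlemma}

Write $|s|_x^*=|H_x^{-1/2}s|$. Since $\sup\rho_x=1/v(x)$, Lemma~\ref{le:logconcave} yields $v(x)^2\asymp\det H_x$ and
\begin{equation}\label{eq:D}
D(t,x)\ge c_0|t-b_x|^*_x-C\quad\text{for all }t,\qquad D(t,x)\le C\quad\text{if }|t-b_x|_x^*\le c_0.
\end{equation}

The next lemma shows that the asymmetry is essentially submultiplicative with respect to sections and projections.

\begin{lemma}\label{le:asym}
Let $n\ge2$, and let $F$ and $x=(x',x_n)$ be as above. Put $F_1=F(x',\cdot)$, $F_2(\xi')=\min_{\xi_n}F(\xi',\xi_n)$ and $d=F(x)-F_2(x')$. Then
$$
\Lambda_F(x)\le3(1+d)\,\Lambda_{F_1}(x_n)\,\Lambda_{F_2}(x').
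$$
\end{lemma}

\begin{proof}
Assume $x=0$, and write $I=I_F(0)$, $\eta_1=1/\Lambda_{F_1}(0)$ and $\eta_2=1/((1+d)\Lambda_{F_2}(0))$. Let $\xi\in I$. Then $F_2(\xi')\le F_2(0)+d+1$, so $\xi'/(1+d)\in I_{F_2}(0)$ by convexity. Therefore $-\eta_2\xi'\in I_{F_2}(0)$. Since $F_2(0)\le F(0)$, there is $\zeta\in I$ with $\zeta'=-\eta_2\xi'$.

The point $m=(\zeta+\eta_2\xi)/(1+\eta_2)$ lies in $I$ and on the last coordinate axis, and hence $-\eta_1m\in I$. It follows that $I$ contains the convex combination
$$
\frac{(1+\eta_2)(-\eta_1m)+\eta_1\zeta}{1+\eta_1+\eta_2}=-\frac{\eta_1\eta_2}{1+\eta_1+\eta_2}\,\xi .
$$
As $\eta_1,\eta_2\le1$, this proves the lemma.
\end{proof}

\begin{lemma}\label{le:L2}
Let $\psi$ be any proper lower semicontinuous convex function on $\R^n$, and let $U$ and $\Omega$ be the interiors of $\{\psi<\infty\}$ and $\{\psi^*<\infty\}$. If $0\le\alpha<\frac12$ and $\beta>0$, then $\|e^{-\beta D}\Lambda^\alpha\|\le C(n,\alpha,\beta)$.
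\end{lemma}

\begin{proof}
For $M\ge1$ put $B_t=\{\xi:D(t,\xi)\le M+1\}$. By convexity,
\begin{equation}\label{eq:IB}
I(t,x)\subset B_t\subset x+(M+1)(I(t,x)-x)\quad\text{if }D(t,x)\le M .
\end{equation}

Let first $n=1$, and let $\Pi=\{(t,x)\in U\times\Omega:D(t,x)\le M\}$. Denote by $R(t)$ the length of $B_t$, and by $\ell(t,x)$ the distance from $x$ to the nearer endpoint of $I(t,x)$. Suppose that $(t,x),(s,x)\in\Pi$ and $\xi=x\pm\ell(s,x)$. Then \eqref{eq:four}, used with both signs, gives $|t-s|\,\ell(s,x)\le2M+1$. Hence
$$
D(t,\xi)-D(t,x)=D(s,\xi)-D(s,x)-(t-s)(\xi-x)\le4M,
$$
and so $\ell(t,x)\ge\ell(s,x)/(4M)$ by convexity. With $\ell(x)=\sup\{\ell(s,x):(s,x)\in\Pi\}$, we thus have on $\Pi$
\begin{equation}\label{eq:ratio}
\Lambda(t,x)\le4M\,\frac{R(t)}{\ell(x)},\qquad\frac{R(t)}{\ell(x)}\ge\frac1{2M}.
\end{equation}

For $\la\in2^\Z$, let $\Pi_\la$ be the part of $\Pi$ where $\la\le R(t)/\ell(x)<2\la$. We estimate its sections. If $(t,x)\in\Pi_\la$, then \eqref{eq:IB} shows that $x\in B_t$ is within $(M+1)R(t)/\la$ of an endpoint of $B_t$. So for fixed $t$ the section has measure at most $4MR(t)/\la$. Also, $B_t$ contains one of the two points $\xi=x\pm\la\ell(x)/2$. If $t$ and $s$ correspond to the same $x$ and the same sign, then $|t-s|\,\la\ell(x)/2\le2M+1$ by \eqref{eq:four}. So for fixed $x$ the section has measure at most $12M/(\la\ell(x))$. Consequently,
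\begin{equation*}
\begin{split}
\iint_{\Pi_\la}|f(t)g(x)|\,dt\,dx
&\le\left(\iint_{\Pi_\la}|f(t)|^2\frac{2\la}{R(t)}\,dt\,dx\right)^{\frac12}
\left(\iint_{\Pi_\la}|g(x)|^2\ell(x)\,dt\,dx\right)^{\frac12}\\
&\le10M\la^{-\frac12}\|f\|_2\|g\|_2 .
\end{split}
\end{equation*}
Together with \eqref{eq:ratio}, this gives
$$
\|\Lambda^\alpha\chi_\Pi\|\lesssim\sum_{\la\ge1/(4M)}(M\la)^\alpha M\la^{-1/2}\lesssim M^{3/2}.
$$
Multiplying by $e^{-\beta(M-1)}$ and summing over $M\in\N$ settles the case $n=1$.

Let now $n\ge2$, and assume the lemma in lower dimensions. Put $L(x',t_n)=\inf_{x_n}(\psi^*(x',x_n)-t_nx_n)$. Then $D=D_1+D_2$, where
$$
D_1=\psi^*(x',x_n)-L(x',t_n)-t_nx_n,\qquad D_2=\psi(t',t_n)+L(x',t_n)-\ip{t'}{x'}.
$$
For fixed $x'$, the function $D_1$ is the function $D$ of the conjugate pair $-L(x',\cdot)$, $\psi^*(x',\cdot)$ on $\R$. For fixed $t_n$, the function $D_2=\min_{x_n}D$ is that of the conjugate pair $\psi(\cdot,t_n)$, $L(\cdot,t_n)$ on $\R^{n-1}$. If $(t,x)\in U\times\Omega$, each of these four functions is finite near the point at which it is evaluated. Let $\Lambda_1$ and $\Lambda_2$ be the corresponding asymmetries. Lemma~\ref{le:asym} gives $\Lambda\le3(1+D_1)\Lambda_1\Lambda_2$, and hence
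$$
e^{-\beta D}\Lambda^\alpha\lesssim\big(e^{-\beta D_1/2}\Lambda_1^\alpha\big)\big(e^{-\beta D_2}\Lambda_2^\alpha\big).
$$
The right-hand side is the kernel of a composition of two operators. One passes from the variable $t'$ to $x'$ with $t_n$ as a parameter, and the other from $t_n$ to $x_n$ with $x'$ as a parameter. Both are bounded on $L^2(\R^n)$ by the induction hypothesis and Fubini's theorem.
\end{proof}

The following lemma is the only place in the proof of Theorem~\ref{th:main} where we use that $\psi$ comes from a measure.

\begin{lemma}\label{le:mass}
Assume that $0\in U$, $M\ge1$, $x\in\Omega$ and $D(0,x)\le M$. Then
$$
e^{-D(0,x)}\lesssim\nu\big(\{\xi:|\xi-x|_x\le C_1M\}\big),\qquad C_1=C_1(n).
$$
\end{lemma}

\begin{proof}
Write $D_0=D(0,x)$ and let $E$ be the set in the statement. Whenever $D(s,x)<\infty$, we have $\int e^{\ip s{\xi-x}}\,d\nu(\xi)=e^{D(s,x)-D_0}$. In particular, the measure $d\pi(\xi)=e^{\ip{b_x}{\xi-x}/2+D_0}\,d\nu(\xi)$ has total mass $e^{D(b_x/2,x)}\ge1$. If $|s|_x^*\le c_0$, then convexity and \eqref{eq:D} give
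$$
\int e^{\ip s{\xi-x}/2}\,d\pi(\xi)=e^{D((b_x+s)/2,\,x)}\le e^{(M+C)/2}.
$$
Apply Chebyshev's inequality with $H_x^{-1/2}s$ equal to $\pm c_0$ times each coordinate vector. For large $C_1$ it shows that $\pi(\R^n\setminus E)\le\frac12$. Hence, by the Cauchy--Schwarz inequality and \eqref{eq:D},
\begin{equation*}
\tfrac12\le\pi(E)\le\nu(E)^{1/2}e^{D_0}e^{(D(b_x,x)-D_0)/2}\lesssim\big(\nu(E)e^{D_0}\big)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
Part (i) follows from Lemma~\ref{le:L2} with $\beta=\frac12$.

To prove (ii), we first normalize. Replacing $\Sigma$ by $\Sigma-t$ and $d\nu$ by $e^{\ip t\xi-\psi(t)}d\nu(\xi)$ only translates $D$ in its first variable. So we may assume that $t=0$, that $\nu$ is a probability measure, and that $D(0,\cdot)=\psi^*$. A linear change of $x$, with the dual change of $t$, preserves $D$, $\Lambda$ and $v(x)\,dx$. By John's theorem, we may thus assume that $B=\{\psi^*\le M+1\}$ contains a ball of radius $1$ and lies in a ball of radius $n$. For the rest of this proof, the implicit constants may contain a factor $M^{C(n)}$.

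Let $S$ be the set of $x$ with $\kappa_{M,\la}(0,x)\ne0$ and $v(x)\ge1$. Points with $v(x)<1$ contribute at most $|B|\lesssim1$ to the integral, so it suffices to integrate over $S$. We claim that
\begin{equation}\label{eq:shell}
\dist(x,\partial B)\asymp\la^{-1},\qquad|b_x|\lesssim\la,\qquad v(x)\lesssim\la^n,\qquad x\in S.
\end{equation}
Indeed, $\Lambda(0,x)<2\la$ and \eqref{eq:IB} show that $B$ contains both sets $x\pm\eta(B-x)$, where $\eta=1/(2\la(M+1))$. Hence it contains $x+\frac\eta2(B-B)$, and so the ball of radius $\eta$ about $x$. On the other hand, if $d=\dist(x,\partial B)$, then $I(0,x)$ lies between the balls about $x$ of radii $d/(M+1)$ and $2n$. Thus $\la\le2n(M+1)/d$, and the first relation follows. Next, let $|s-b_x|_x^*\le c_0$. Then \eqref{eq:four} and \eqref{eq:D} give $\ip s{\xi-x}\le C+M+1$ for all $\xi\in B$, so $|s|\lesssim\la$. These $s$ form an ellipsoid with center $b_x$ and volume comparable to $v(x)$, which proves the other two relations.

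By Lemma~\ref{le:mass} and Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_Se^{-D(0,x)}v(x)\,dx\lesssim\sup_{\xi\in\R^n}\int_{S(\xi)}v(x)\,dx,\quad S(\xi)=\{x\in S:|\xi-x|_x\le C_1M\}.
\end{equation}
Fix $\xi$. Since $\nabla\Phi$ is injective and has Jacobian $\det H_x\asymp v(x)^2$, every Borel set $E\subset\Omega$ satisfies
\begin{equation}\label{eq:CS}
\int_Ev(x)\,dx\lesssim|E|^{1/2}\,|\nabla\Phi(E)|^{1/2}.
\end{equation}
By \eqref{eq:shell} and \eqref{eq:CS}, the part of $S(\xi)$ where $|x-\xi|\le1/\la$ contributes $\lesssim1$. Divide the remainder into the sets $E_\varrho$, $\varrho\in\{1/\la,2/\la,4/\la,\dots,1\}$, defined by $\varrho<|x-\xi|\le2\varrho$ if $\varrho<1$, and by $|x-\xi|>1$ if $\varrho=1$.

For $\varrho<1$, the set $E_\varrho$ lies in the convex body $B\cap\{|x-\xi|\le2\varrho\}$, at distance $\lesssim1/\la$ from its boundary. The same is true for $E_1$ and the body $B$. Surface area is monotone on convex bodies, and therefore
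\begin{equation}\label{eq:vol}
|E_\varrho|\lesssim\varrho^{n-1}/\la .
\end{equation}

To estimate $|\nabla\Phi(E_\varrho)|$, consider the convex function $G(s)=\Phi^*(s)-\ip s\xi$, which is smooth on the open set $\nabla\Phi(\Omega)$. We have
$$
\nabla G(b_x)=x-\xi,\qquad G(b_x)=\ip{b_x}{x-\xi}-\psi^*(x)-\log v(x).
$$
For $x\in S(\xi)$, the first inequality in \eqref{eq:D} with $t=0$ gives $|b_x|_x^*\lesssim1$, and so $|\ip{b_x}{x-\xi}|\le|b_x|_x^*|x-\xi|_x\lesssim1$. By \eqref{eq:shell}, on $\nabla\Phi(E_\varrho)$ we thus have
$$
|s|\lesssim\la,\qquad|G(s)|\lesssim\log(2\la),\qquad|\nabla G(s)|\ge\varrho .
$$
The non-critical points of a level set of $G$ in a ball of radius $\lesssim\la$ lie on the boundary of a convex body of diameter $\lesssim\la$. They therefore have $(n-1)$-dimensional measure $\lesssim\la^{n-1}$, and the coarea formula yields
\begin{equation}\label{eq:image}
|\nabla\Phi(E_\varrho)|\lesssim\varrho^{-1}\la^{n-1}\log(2\la).
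\end{equation}
Now \eqref{eq:CS}--\eqref{eq:image} give $\int_{E_\varrho}v\,dx\lesssim(\varrho\la)^{(n-2)/2}(\log(2\la))^{1/2}$. Here $1\le\varrho\la\le\la$, and there are $\lesssim\log(2\la)$ values of $\varrho$. Summing over them and using \eqref{eq:fubini} proves (ii).
\end{proof}

\section{Schatten class Toeplitz operators on tube domains}\label{sec:toeplitz}

We identify $A^2_\nu(\Sigma)$ with $L^2(U)$ by sending the function $f$ in \eqref{eq:space} to $h=ge^{\psi/2}$. For a kernel $0\le\kappa\le e^{-D}$, and a bounded compactly supported function $a$ on $T_\Omega$, define
$$
k_z^\kappa(t)=\left(\frac{\kappa(t,x)}{v(x)}\right)^{1/2}e^{-i\ip ty/2},\qquad
Q_\kappa[a]h=\int_{T_\Omega}a(z)\ip h{k_z^\kappa}k_z^\kappa\,dV(z).
$$
We omit the index when $\kappa=e^{-D}$. Then $k_z$ is the normalized reproducing kernel, because
\begin{equation}\label{eq:fourier}
\frac{f(z)}{K(z,z)^{1/2}}=\int_Uh(t)\rho_x(t)^{1/2}e^{i\ip ty/2}\,dt=\ip h{k_z}.
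\end{equation}

Before stating the main result of the section, we discretize condition (b). This uses the local stability of the metric, which is essentially the self-concordance property observed by Bubeck and Eldan~\cite{BE}. Put $r_0=c_0/2$.

\begin{lemma}\label{le:local}
If $x\in\Omega$, $u\in\R^n$ and $|u|_x\le r_0$, then $x+u\in\Omega$ and
\begin{enumerate}
\item[\rm(i)] $|\Phi(x+u)-\Phi(x)-\ip{b_x}u|\lesssim1$;
\item[\rm(ii)] $\rho_{x+u}(t)\asymp1/v(x)$ for $|t-b_x|_x^*\le c_0$;
\item[\rm(iii)] $H_{x+u}\asymp H_x$ as quadratic forms.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $Z=\int e^{\ip{t-b_x}u}\rho_x(t)\,dt$ equals $\exp(\Phi(x+u)-\Phi(x)-\ip{b_x}u)$. Jensen's inequality and \eqref{eq:D} give $1\le Z\lesssim1$, which proves (i). Since $\rho_{x+u}=Z^{-1}e^{\ip{\cdot-b_x}u}\rho_x$, the estimates \eqref{eq:D} also give (ii) and $\rho_{x+u}(t)\lesssim v(x)^{-1}e^{-r_0|t-b_x|_x^*}$. These bound the covariance of $\rho_{x+u}$ from below and from above, respectively.
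\end{proof}

For $f\in A^2_\nu(\Sigma)$ and $z\in T_\Omega$, consider the holomorphic function
$$
F_z(w)=K(z,z)^{-1/2}e^{-\ip{b_x}{w-z}/2}f(w).
$$
Part (i) of the lemma shows that
\begin{equation}\label{eq:gauge}
|F_z(w)|^2\asymp\frac{|f(w)|^2}{K(w,w)}\le\|f\|^2,\qquad w\in\Delta(z,r_0).
\end{equation}
In the coordinates $H_x^{1/2}(w-z)$, the set $\Delta(z,r_0)$ is a Euclidean ball on which $V$ is comparable to the Lebesgue measure.

Let $0<r\le r_n$ and $\e=cr$, where $r_n$ and $c$ are sufficiently small constants depending only on $n$. Choose a maximal family $\{x_j\}\subset\Omega$ such that the ellipsoids $\{x:|x-x_j|_{x_j}<\e\}$ are disjoint. By maximality and Lemma~\ref{le:local}(iii), there is a Borel partition $\{X_j\}$ of $\Omega$ with
$$
\{x:|x-x_j|_{x_j}<\e\}\subset X_j\subset\{x:|x-x_j|_{x_j}<C\e\}.
$$
Let $\RR$ be the partition of $T_\Omega$ into the cells
$$
R=X_j+i\e H_{x_j}^{-1/2}\big(l+[0,1)^n\big),\qquad l\in\Z^n,
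$$
and put $z_R=x_j+iy_R=x_j+i\e H_{x_j}^{-1/2}l$ and $m_R=\int_RK(w,w)\,d\mu(w)$.

Lemma~\ref{le:local}(iii) gives $V(R)\asymp V(\Delta(z,Cr))\asymp r^{2n}$, and $R\subset\Delta(z,r)$ for $z\in R$. It also shows that if $R$ meets $\Delta(z,r)$, then $R\subset\Delta(z,Cr)$ and $z\in\Delta(z_R,Cr)$. In particular, each $\Delta(z,r)$ meets a bounded number of cells. With constants that from now on may depend on $p$ and $r$, we deduce
\begin{equation}\label{eq:discrete}
\int_{T_\Omega}\widehat\mu_r^{\,p}\,dV\asymp\sum_{R\in\RR}m_R^p,\qquad0<p<\infty .
\end{equation}

We write $s_k(T)$ for the singular values of $T$ and $\|T\|_p$ for its $\SSS_p$-norm.

\begin{theorem}\label{th:three}
The following assertions hold:
\begin{enumerate}
\item[\rm(i)] If $\TT_\mu$ is compact, then $\#\{k:s_k(\TT_\mu)>c_1s\}\ge c_1\#\{R\in\RR:m_R>s\}$ for all $s>0$, where $c_1=c_1(n,r)>0$.
\item[\rm(ii)] If $0<p\le1$, then $\|\TT_\mu\|_p^p\lesssim\sum_{R\in\RR}m_R^p$.
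\item[\rm(iii)] If $1\le p<p_n$ and $a\ge0$, then $\|Q[a]\|_p\lesssim\|a\|_{L^p(V)}$.
\end{enumerate}
\end{theorem}

Let us first deduce the main theorem from this.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Integrate (i) against $s^{p-1}\,ds$ and use \eqref{eq:discrete}. This shows that (a) implies (b) for all $p$. The converse for $p\le1$ follows from (ii).

Let $1<p<p_n$. By \eqref{eq:gauge} and the sub-mean value property of $|F_z|^2$,
$$
\frac{|f(z)|^2}{K(z,z)}\lesssim\int_{\Delta(z,\e)}\frac{|f(w)|^2}{K(w,w)}\,dV(w).
$$
Since $w\in\Delta(z,\e)$ implies $z\in\Delta(w,r)$, integration against $K(z,z)\,d\mu(z)$ gives
$$
\int_{T_\Omega}|f|^2\,d\mu\lesssim\int_{T_\Omega}|\ip h{k_w}|^2\,\widehat\mu_r(w)\,dV(w).
$$
By monotone convergence, (iii) extends to all non-negative $a\in L^p(V)$. So if (b) holds, then $\TT_\mu\le CQ[\widehat\mu_r]$, and (a) follows.

It remains to treat (c). If $f$ is the normalized kernel at $z$, then $F_z(z)=1$. By \eqref{eq:gauge} and the Schwarz lemma, $|F_z|\ge\frac12$ on $\Delta(z,r_n)$. Hence $\widehat\mu_r\lesssim\widetilde\mu$, and (c) implies (b). Finally, if $p>q_n$, then its conjugate exponent satisfies $p'<p_n$. For bounded compactly supported $a\ge0$, part (iii) gives
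$$
\int_{T_\Omega}a\,\widetilde\mu\,dV=\tr(\TT_\mu Q[a])\le\|\TT_\mu\|_p\|Q[a]\|_{p'}\lesssim\|\TT_\mu\|_p\|a\|_{L^{p'}(V)} .
$$
Thus (a) implies (c).
\end{proof}

The normalized kernels at the points $z_R$ need not form a Bessel sequence, as the Hardy space already shows. The next lemma provides a substitute.

\begin{lemma}\label{le:packets}
There exist unit vectors $f_R\in A^2_\nu(\Sigma)$, $R\in\RR$, such that $|f_R(z)|^2\gtrsim K(z,z)$ on $R$, and $\sum_R|\ip f{f_R}|^2\lesssim\|f\|^2$ for all $f\in A^2_\nu(\Sigma)$.
\end{lemma}

\begin{proof}
We first show that the ellipsoids $E_j=\{t:|t-b_{x_j}|^*_{x_j}\le c_0/2\}$ have bounded overlap. Fix $t$, and let $B=\{\xi:D(t,\xi)\le C_2\}$ with $C_2=C_2(n)$ large. Suppose $t\in E_j$. Since $e^{-D(t,x)}=\rho_x(t)v(x)$, Lemma~\ref{le:local} gives $X_j\subset B$. On the other hand, if $\xi\in B$ and $|s|_{x_j}^*\le c_0/2$, then \eqref{eq:four} and \eqref{eq:D} give
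$$
\ip s{\xi-x_j}\le D(t+s,x_j)+D(t,\xi)\lesssim1 .
$$
So $|\xi-x_j|_{x_j}\lesssim1$ on $B$, and therefore $|X_j|\gtrsim\e^n|B|$. The sets $X_j$ are disjoint, so $t$ lies in $\lesssim\e^{-n}$ of the sets $E_j$.

For a cell $R$ over $X_j$, let $f_R$ correspond to $h_R(t)=|E_j|^{-1/2}\chi_{E_j}(t)e^{-i\ip t{y_R}/2}$. If $z\in R$ and $t\in E_j$, then $|\ip{t-b_{x_j}}{y-y_R}|\le1$ and $\rho_x(t)\asymp1/|E_j|$. Thus \eqref{eq:fourier} gives the lower bound on $R$.

For fixed $j$, the exponentials $e^{-i\ip t{y_R}/2}$ are orthogonal on $b_{x_j}+H_{x_j}^{1/2}[-2\pi/\e,2\pi/\e]^n$, and this set contains $E_j$. By Bessel's inequality, the sum of $|\ip h{h_R}|^2$ over the cells above $X_j$ is $\lesssim\e^{-n}\int_{E_j}|h|^2\,dt$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
(i) By Lemma~\ref{le:packets}, each $m_R$ is finite. Let $\mathcal F$ be a family of $N<\infty$ cells with $m_R>s$. Put $\mu'=\sum_{R\in\mathcal F}(s/m_R)\chi_R\,\mu\le\mu$ and $\sigma_k=s_k(J_{\mu'})$. Then
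\begin{equation}\label{eq:second}
\sum_k\sigma_k^2=\int_{T_\Omega}K(z,z)\,d\mu'(z)=sN .
\end{equation}
The functions $g_R=\chi_Rf_R/\|\chi_Rf_R\|_{L^2(\mu')}$, $R\in\mathcal F$, are orthonormal in $L^2(\mu')$. By Lemma~\ref{le:packets}, the operator $Y=\sum_{R\in\mathcal F}\ip{\cdot}{g_R}f_R$ has norm $\lesssim1$, and its rank is at most $N$. Hence
\begin{equation}\label{eq:first}
\sqrt s\,N\lesssim\sum_{R\in\mathcal F}\|\chi_Rf_R\|_{L^2(\mu')}=\tr(J_{\mu'}Y)\lesssim\sum_{k\le N}\sigma_k .
\end{equation}
Write \eqref{eq:first} as $\sum_{k\le N}\sigma_k\ge2\delta\sqrt s\,N$, and let $N'$ be the number of $k$ with $\sigma_k>\delta\sqrt s$. By \eqref{eq:second} and the Cauchy--Schwarz inequality, $\delta\sqrt s\,N\le(N'sN)^{1/2}$, that is, $N'\ge\delta^2N$. Since $s_k(\TT_\mu)\ge\sigma_k^2$, assertion (i) holds with $c_1=\delta^2$.

(ii) Each cell $R$ lies in $\Delta(z_R,r_0/2)$. If $f$ vanishes to order $k$ at $z_R$, then \eqref{eq:gauge} and the Schwarz lemma give $|f(w)|^2\lesssim4^{-k}K(w,w)\|f\|^2$ on $R$. Such $f$ form a subspace of codimension at most $k^n$. Therefore $s_{k^n+1}(\TT_{\chi_R\mu})\lesssim4^{-k}m_R$ for all $k\ge0$, and $\|\TT_{\chi_R\mu}\|_p^p\lesssim m_R^p$. It remains to sum over $R$, using that $\|\cdot\|_p^p$ is subadditive for $p\le1$~\cite{Mc}.

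(iii) Let $0\le\kappa\le e^{-D}$. We claim that, for complex $a$,
\begin{align}
\|Q_\kappa[a]\|_1&\le\|a\|_{L^1(V)},\label{eq:S1}\\
\|Q_\kappa[a]\|_2&\lesssim\|\kappa\|\,\|a\|_{L^2(V)},\label{eq:S2}\\
\|Q_\kappa[a]\|_\infty&\lesssim\|a\|_{L^\infty}\,\sup_{t\in U}\int_\Omega\kappa(t,x)v(x)\,dx.\label{eq:Sinf}
\end{align}
The first estimate holds because $\|k_z^\kappa\|\le1$. For the third, Plancherel's theorem in $y$ and $\det H_x\asymp v(x)^2$ give
$$
\int_{T_\Omega}|\ip h{k_z^\kappa}|^2\,dV(z)\asymp\int_U|h(t)|^2\int_\Omega\kappa(t,x)v(x)\,dx\,dt,
$$
and \eqref{eq:Sinf} follows by the Cauchy--Schwarz inequality.

For the second, extend $\kappa$ by zero and put $\widehat a(x,u)=\int a(x+iy)e^{-i\ip uy/2}\,dy$. The integral kernel $A$ of $Q_\kappa[a]$ on $L^2(U)$ satisfies
\begin{equation*}
\begin{split}
|A(t,t-u)|&\lesssim\int_\Omega\big(\kappa(t,x)\kappa(t-u,x)\big)^{1/2}|\widehat a(x,u)|\,v(x)\,dx\\
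&\le\int_\Omega\big(\kappa(t,x)+\kappa(t-u,x)\big)|\widehat a(x,u)|\,v(x)\,dx .
\end{split}
\end{equation*}
Thus $\int|A(t,t-u)|^2\,dt\lesssim\|\kappa\|^2\int_\Omega|\widehat a(x,u)|^2v(x)^2\,dx$. Integration in $u$ and Plancherel's theorem give \eqref{eq:S2}.

By Lemma~\ref{le:L2}, $\|e^{-D}\|\lesssim1$. So complex interpolation between \eqref{eq:S1} and \eqref{eq:S2} proves (iii) for $1\le p\le2$.

Let finally $2<p<p_n$ and $\theta=1-2/p$. The inequality $p<p_n$ means precisely that $\theta\max\{0,n-2\}<1-\theta$. Hence we can choose $\alpha$ and $\gamma$ as in Theorem~\ref{th:key} with $\eta=(1-\theta)\alpha-\theta\gamma>0$. That theorem and interpolation between \eqref{eq:S2} and \eqref{eq:Sinf} yield
\begin{equation}\label{eq:piece}
\|Q_{\kappa_{M,\la}}[a]\|_p\lesssim M^Ce^{-M/p}\la^{-\eta}\|a\|_{L^p(V)} .
\end{equation}
For $a\ge0$, define $W_\kappa:L^2(U)\to L^2(V)$ by $W_\kappa h(z)=a(z)^{1/2}\ip h{k_z^\kappa}$, so that $W_\kappa^*W_\kappa=Q_\kappa[a]$. The kernels $\kappa_{M,\la}$ live on disjoint sets and their sum is $e^{-D}$. Hence $k_z=\sum_{M,\la}k_z^{\kappa_{M,\la}}$ and $W=\sum_{M,\la}W_{\kappa_{M,\la}}$. By the triangle inequality in $\SSS_{2p}$ and \eqref{eq:piece},
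\begin{equation*}
\|Q[a]\|_p^{1/2}=\|W\|_{2p}\le\sum_{M,\la}\|Q_{\kappa_{M,\la}}[a]\|_p^{1/2}\lesssim\|a\|_{L^p(V)}^{1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Toeplitz operators on the tube over the light cone}\label{sec:cone}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
For both spaces $U=-\Gamma$ and $\Omega=\Gamma$. Let $x\in\Gamma$ be close to $x_0=(1,1,0,\dots,0)$, and put $\delta=\dist(x,\partial\Gamma)$. By Lorentz invariance and homogeneity,
$$
\int_{-\Gamma}e^{\ip tx}\,dt=c\,(x_1^2-x_2^2-\dots-x_n^2)^{-n/2}\asymp\delta^{-n/2}.
$$
For the Hardy space, $\psi=0$ on $U$ and $\psi^*=0$ on $\Omega$. Thus $K(z,z)=v(x)\asymp\delta^{-n/2}$.

For the weight $\om$, we have $1/\log(2+|t|)\lesssim e^{\psi(t)}\lesssim1$ on $U$. Here the upper bound holds because $\om$ is integrable, and the lower bound comes from the region $|\xi|<1/(2+|t|)$. Also $\ip tx\le-\delta|t|$ on $U$. With $L=\log(1/\delta)$, it follows that $e^{\ip tx/2-\psi(t)}\lesssim L$. Therefore
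$$
\delta^{-n/2}\lesssim K(z,z)\lesssim L\delta^{-n/2},\qquad v(x)=K(z,z)e^{-\psi^*(x)}\gtrsim L^{-1}\delta^{-n/2}.
$$
The same bounds hold for the Hardy space with $L=1$.

Let $w=(1,0,\dots,0)$ and $f=K(\cdot,w)$. Since $(x_0+w)/2\in\Omega$, the function $f$ extends holomorphically to a neighborhood of $x_0$, and $f(x_0)>0$. Consequently, for some $\delta_0>0$,
\begin{equation}\label{eq:diverge}
\int_{T_\Gamma}\left(\frac{|f(z)|^2}{K(z,z)}\right)^q\,dV(z)\gtrsim\int_0^{\delta_0}\delta^{\frac{nq}2-n}L^{-q-2}\,d\delta .
\end{equation}
The last integral diverges for $q\le q_n$ in the Hardy case, and for $q<q_n$ in the Bergman case. The function $|f(z)|^2/K(z,z)$ is the Berezin transform of the unit point mass at $w$, whose Toeplitz operator has rank one. This proves the assertions about (c).

Let now $p\ge p_n$, respectively $p>p_n$, and take $q=p'$. By \eqref{eq:diverge} and duality, there is a non-negative $a\in L^p(V)$ such that the measure $d\mu(z)=a(z)K(z,z)^{-1}\,dV(z)$ satisfies $\int|f|^2\,d\mu=\infty$. So $\TT_\mu$ is not bounded. However, $m_R^p\lesssim\int_Ra^p\,dV$ by H\"older's inequality, and hence $\widehat\mu_r\in L^p(V)$ by \eqref{eq:discrete}.
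\end{proof}

\section{Schatten class composition operators and polyradial weights}\label{sec:reinhardt}

\begin{proof}[Proof of Corollary~\ref{co:comp}]
Let $\mu$ be the image of $\om(x)\,dx\,dy$ under $\vp$. Then $\|C_\vp f\|^2$ is a constant multiple of $\int|f|^2\,d\mu$. So $C_\vp\in\SSS_p$ if and only if $\TT_\mu\in\SSS_{p/2}$. The inner integral in the statement is $\widehat\mu_r(w)$, and Theorem~\ref{th:main} applies.
\end{proof}

We finish by passing from tubes to Reinhardt domains. Let $\nu$ be finite and compactly supported, and let $\Sigma$ be either $\R^n$ or $[0,\infty)^n$. Denote by $P^2_\nu(\Sigma)$ the space of periodic functions
$$
f(z)=\sum_{l\in\Sigma\cap\Z^n}a_le^{\ip lz/2},\quad z\in T_\Omega,\qquad\|f\|^2=\sum_l|a_l|^2e^{\psi(l)}<\infty .
$$
In the variables $\zeta_j=e^{z_j/2}$, this is a space of Laurent or power series with the $L^2$-norm of a polyradial measure.

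\begin{proposition}\label{pr:periodic}
Let $0<p<\infty$, and let $\mu$ be a positive Borel measure carried by a bounded subset of $T_\Omega$. Then the embedding $J_\mu':P^2_\nu(\Sigma)\to L^2(\mu)$ belongs to $\SSS_p$ if and only if $J_\mu:A^2_\nu(\Sigma)\to L^2(\mu)$ does.
\end{proposition}

\begin{proof}
The function $\psi$ is Lipschitz on $\Sigma$, and $\Sigma$ is the union of the cubes $l+[0,1)^n$, $l\in\Sigma\cap\Z^n$. Hence, for $0<\eta<1$, multiplication by $u(z)=\int_{[0,\eta]^n}e^{\ip tz/2}\,dt$ maps $P^2_\nu(\Sigma)$ boundedly into $A^2_\nu(\Sigma)$. If $\eta$ is small, then $|u|$ is bounded away from zero on the set carrying $\mu$. So $J_\mu'$ factors through $J_\mu$.

Conversely, let $f$ be as in \eqref{eq:space}. For a multi-index $\beta$, let $L_\beta f$ be the periodic function with coefficients $\int_{[0,1)^n}t^\beta g(l+t)\,dt$. The operators $L_\beta:A^2_\nu(\Sigma)\to P^2_\nu(\Sigma)$ are uniformly bounded. Expanding $e^{\ip tz/2}$ in a power series gives
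$$
J_\mu f=\sum_\beta\frac{z^\beta}{2^{|\beta|}\beta!}\,J_\mu'L_\beta f .
$$
Since $z$ is bounded $\mu$-almost everywhere and $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive, the series converges in $\SSS_p$ whenever $J_\mu'\in\SSS_p$.
\end{proof}

Take $\Sigma=\R^n$, and let $G$ be a pseudoconvex Reinhardt domain with compact closure in $(\C\setminus\{0\})^n$, equipped with an integrable polyradial weight. Proposition~\ref{pr:periodic} and Theorem~\ref{th:main} show that, for $0<p<p_n$, a positive measure on $G$ induces a Toeplitz operator in $\SSS_p$ if and only if its lift to $\Omega+i[0,4\pi)^n$ satisfies (b).

The choice $n=1$ and $\Sigma=[0,\infty)$ gives the same criterion, for all $0<p<\infty$, for every integrable radial weight $\om$ on the disc whose support reaches the unit circle. Indeed, removing the part of $\om$ in $|\zeta|<\frac12$ gives an equivalent norm, and a finite measure on that disc induces an operator in every $\SSS_p$.

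If $\om\in\DD$, then $e^{-\psi}$ is increasing and $e^{-\psi(2t)}\lesssim e^{-\psi(t)}$, by the moment estimates in \cite[Section~2]{PR}. It follows that $H_x\asymp x^{-2}$ and
$$
K(z,z)\asymp\frac{e^{-\psi(1/|x|)}}{|x|}\asymp\left((1-|\zeta|)\int_{|\zeta|}^1\om(s)\,ds\right)^{-1},\qquad\tfrac12\le|\zeta|<1 .
$$
The cells in $\RR$ are then boxes of fixed hyperbolic size, and \eqref{eq:discrete} turns (b) into the condition of Pel\'aez and R\"atty\"a~\cite[Theorem~1]{PR}.

\end{document}
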